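\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\inn}{in}
\DeclareMathOperator{\out}{out}
\newcommand{\ty}[1]{\mathsf{#1}}

\begin{document}
\title{Triangle-free subcubic graphs are homomorphic\\ to the Clebsch graph}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\leftline{{\bf Keywords:} graph homomorphism, Clebsch graph, max-cut, cut-continuous mappings}
\leftline{{\bf MSC:} 05C15}

\begin{abstract}
We prove that every triangle-free graph of maximum degree at most~3 has a homomorphism to the Clebsch graph. In other words, its edges can be split into five sets, each of which is the complement of a cut. DeVos and \v S\'amal proved this, using a computer, for graphs of girth at least~17. Our hypothesis is the weakest possible, and the theorem confirms a conjecture of \v S\'amal. The proof uses no computer.

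It follows that every edge-weighted triangle-free subcubic graph has a cut carrying at least $\frac45$ of the total weight, as conjectured by Gutin and Yeo.
\end{abstract}

\section{Introduction}

Graphs in this paper are finite and simple, and a graph is \emph{subcubic} if all its degrees are at most~3. A \emph{cut} of $G$ is the set of edges with exactly one end in some $U\subseteq V(G)$; the remaining edges form a \emph{cut complement}. A \emph{homomorphism} from $G$ to $H$ is a map $V(G)\to V(H)$ that sends edges to edges.

Hopkins and Staton~\cite{HS} showed that a triangle-free cubic graph has a cut with at least $\frac45$ of its edges, and Bondy and Locke~\cite{BL} extended this to subcubic graphs. One explanation for such a bound would be a partition of the edges into five cut complements. A partition of this kind exists exactly when the graph is homomorphic to the \emph{Clebsch graph} $PQ_4$, the quotient of the 5-dimensional cube by the antipodal map (see \cite[Proposition~1.1]{DS}). \v S\'amal proposed that this explanation is always available.

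\begin{conjecture}[\v S\'amal~\cite{Sthesis}; see {\cite[Conjecture~1.4]{DS}}]\label{conj}
All triangle-free cubic graphs have a homomorphism to $PQ_4$.
\end{conjecture}

The conjecture is also known as the weak pentagon problem. The name refers to Ne\v set\v ril's question~\cite{Nes} whether cubic graphs of large girth map to the 5-cycle, which is a subgraph of~$PQ_4$. H\"aggkvist and Hell~\cite{HH} had earlier constructed a much larger triangle-free graph to which all triangle-free cubic graphs map. The strongest result on Conjecture~\ref{conj} that we know of is the following.

\begin{theorem}[DeVos and \v S\'amal~\cite{DS}]\label{old}
Subcubic graphs of girth at least $17$ are homomorphic to $PQ_4$, and a homomorphism can be found in linear time.
\end{theorem}

Their proof minimizes a cost over all 4-tuples of cut complements. A computer search on a tree of depth~9 shows that the cost can be lowered as long as two of the four sets meet. Our main result lowers the girth from 17 to~4 and so proves Conjecture~\ref{conj}.

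\begin{theorem}\label{main}
Every triangle-free subcubic graph is homomorphic to $PQ_4$.
\end{theorem}

Since $PQ_4$ has no triangle, this characterizes the subcubic graphs that map to it. The theorem concerns existence only; we do not extend the algorithmic part of Theorem~\ref{old}.

Recent work has dealt with a fractional relaxation of Conjecture~\ref{conj}. Gutin and Yeo~\cite{GY} conjectured that the bound $\frac45$ of Bondy and Locke holds for arbitrary nonnegative edge weights, and proved it with $\frac8{11}$ in place of~$\frac45$. Hausmann~\cite{Hau} raised the constant to $\frac{15}{19}$, and obtained $\frac45$ for graphs of odd girth at least~9. Theorem~\ref{main} settles this conjecture too.

\begin{corollary}\label{cuts}
The edge set of a triangle-free subcubic graph can be partitioned into five cut complements. Hence, for any nonnegative weights on its edges, some cut carries at least $\frac45$ of the total weight.
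\end{corollary}

The theorem is proved in Section~\ref{sec:proof} and the corollary in Section~\ref{sec:cuts}.

\section{The Proof}\label{sec:proof}

We identify the vertices of $PQ_4$, called \emph{colors}, with the subsets of $\{1,\dots,5\}$ modulo complementation, and write them as $0$, $i$ and $ij$. They form a group under symmetric difference, denoted by~$+$. Two colors are adjacent, written $p\sim q$, if their sum is a singleton; this singleton is the \emph{label} of the edge. The neighborhoods are listed in Table~\ref{tab:adj}. A \emph{coloring} of a graph is a homomorphism to $PQ_4$. Translations and permutations of $\{1,\dots,5\}$ are automorphisms, and we use them freely to rename colors.

\begin{table}[ht]
\[
\begin{array}{r|l@{\qquad}r|l@{\qquad}r|l}
0&1,2,3,4,5     &12&1,2,34,35,45&24&2,4,13,15,35\\
1&0,12,13,14,15 &13&1,3,24,25,45&25&2,5,13,14,34\\
2&0,12,23,24,25 &14&1,4,23,25,35&34&3,4,12,15,25\\
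3&0,13,23,34,35 &15&1,5,23,24,34&35&3,5,12,14,24\\
4&0,14,24,34,45 &23&2,3,14,15,45&45&4,5,12,13,23\\
5&0,15,25,35,45 &&&&
\end{array}
\]
\caption{Neighborhoods in the Clebsch graph.}\label{tab:adj}
\end{table}

The Clebsch graph is triangle-free, and two distinct nonadjacent colors have exactly two common neighbors. For a set $U$ of colors, let $N(U)$ be the set of colors with a neighbor in~$U$, and let $Z(U)$ be the set of all other colors. For example, $Z(\{0,5\})=\{12,34,13,24,14,23\}$ induces three disjoint edges, all of label~5. Thus the two edges of an induced $2K_2$ always have the same label.

For the rest of this section, $G$ is a counterexample to Theorem~\ref{main} with the fewest vertices.

\begin{lemma}\label{girth}
The graph $G$ has minimum degree at least $2$ and girth at least~$5$.
\end{lemma}

\begin{proof}
The first assertion is clear. Suppose $C=v_1v_2v_3v_4$ is a 4-cycle. No neighborhood in $G$ is contained in that of another vertex, since otherwise we could delete the first vertex and give it the color of the second. So each $v_i$ has a neighbor $x_i$ outside $C$, and the $x_i$ are distinct. If neither $x_1x_3$ nor $x_2x_4$ is an edge, identify $v_1$ with $v_3$ and $v_2$ with $v_4$. This gives a smaller triangle-free subcubic graph, and its coloring lifts to~$G$. We may therefore assume that $x_1x_3$ is an edge.

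Color $G-V(C)$, and let $p,q$ be the colors of $x_2,x_4$. Call an edge of $PQ_4$ \emph{good} if it avoids $p$ and $q$ and does not induce a $2K_2$ together with them. We first recolor $x_1x_3$ onto a good edge. For $i=1,3$ let $y_i$ be the color of the neighbor of $x_i$ outside $V(C)\cup\{x_1,x_3\}$; if there is none, let $y_i$ be any color adjacent to that of~$x_i$. Then $y_1\ne y_3$, and every edge between $N(y_1)$ and $N(y_3)$ is available.

If $y_1\not\sim y_3$, say $y_1=0$ and $y_3=12$, the available edges form the induced hexagon $3,34,4,45,5,35$, on which no label occurs more than twice. If $p\not\sim q$, only the edges meeting $\{p,q\}$ fail to be good, and there are at most four. If $pq$ is an edge of the hexagon, three edges meet it and one more has its label. If $pq$ is some other edge, at most two edges of the hexagon meet it and at most two have its label. So one of the six edges is good.

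If $y_1\sim y_3$, say $y_1=0$ and $y_3=1$, choose $i\in\{2,3,4,5\}$ such that the available edge $\{i,1i\}$ avoids $p$ and $q$. If it is not good, then $pq$ is an edge of label~1 and $0\notin\{p,q\}$, so the available edge $\{i,0\}$ is good.

Now rename the colors so that $x_1,x_3$ have colors $0,5$, and put $B=Z(\{0,5\})$. A color in $B$ has one neighbor in $B$, and a color outside $B\cup\{0,5\}$ has three. As the edge $\{0,5\}$ is good, $p$ and $q$ have neighbors in $B$ that are equal or nonadjacent. Give these colors to $v_2$ and $v_4$. By symmetry both lie in $\{12,13\}$, and we complete a coloring of $G$ by giving color $1$ to $v_1$ and color $45$ to~$v_3$.
\end{proof}

\paragraph{Proof outline:}
By minimality, $G$ can be colored except for any one vertex. We move this uncolored vertex through the graph, a device familiar from proofs of Brooks' theorem. In each direction we record which colors can be obtained by recoloring to depth two. These sets are a much simplified form of the ``menus'' of~\cite{DS}. We cannot expect to repair the coloring within a bounded distance; the analogous difficulty is exhibited in \cite{DS} by an example due to Kr\'al'. In place of a cost function we use two counting arguments over all the partial colorings. The first severely restricts equal colors next to the uncolored vertex. The second shows that the two ends of a defective edge always look alike. What remains is rigid enough to be ruled out directly.

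\subsection*{Lists and their types}

A \emph{star} is a set $N(z)$, and a \emph{pair} is a set of two distinct nonadjacent colors. Stars and pairs are called \emph{lists}; they are exactly the nonempty sets $N(p)\cap N(q)$, where $p=q$ is allowed. Every star satisfies $Z(N(z))=N(z)$.

The common neighbors of a pair $P$ form a pair $P^*$, and $P^{**}=P$. The set $Z(P)$ equals $N(P^*)$. It consists of $P$ and an induced 6-cycle with no edge to $P$, which we call the \emph{hexagon of~$P$}. We need three hexagons, given here in cyclic order:
\[
\{34,35\}:\ 0,1,13,45,23,2;\qquad
\{0,12\}:\ 13,24,15,23,14,25;\qquad
\{2,13\}:\ 4,34,15,5,35,14.
\]
A set of colors is \emph{wide} if it contains an induced $2K_2$. A wide subset of $Z(P)$ contains two opposite edges of the hexagon of $P$. It therefore meets every edge of this hexagon and contains a neighbor of each of its vertices.

For lists $P,Q$ put $L(P,Q)=N(P)\cap N(Q)$. This is the union of the lists $N(p)\cap N(q)$ with $p\in P$, $q\in Q$ and $p\not\sim q$. We call these lists the \emph{options} of $(P,Q)$.

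\begin{observation}\label{types}
Up to automorphisms and exchanging $P$ with $Q$, two lists $P,Q$ either appear in Table~\ref{tab:types} or satisfy $|L(P,Q)|\ge6$. In the latter case we say that their type is $\ty X$; then one of them is a star, or they intersect.
\end{observation}

\begin{table}[ht]
\[
\begin{array}{c|c|l|l|l}
\text{type}&Q&\text{options}&L=L(P,Q)&Z(L)\\\hline
\ty O&\{1,2\}&\text{none}&\emptyset&\text{all colors}\\
\ty A&\{1,3\}&\{34,35\}&34,35&0,1,2,13,23,34,35,45\\
\ty T&\{3,4\}&\{34,35\},\{34,45\}&34,35,45&0,1,2,34,35,45\\
\ty T'&N(0)&\{34,35\},\{34,45\},\{35,45\}&34,35,45&0,1,2,34,35,45\\
\ty M&\{3,45\}&\{34,35\},\{4,5\}&4,5,34,35&1,2,13,23\\
\ty K&\{3,14\}&\{34,35\},\{1,35\},\{1,4\}&1,4,34,35&1,2,23,35\\
\ty I&\{13,23\}&\{1,3\},\{2,3\},\{2,45\},\{1,45\}&1,2,3,45&1,2,3,45\\
\ty F&\{13,14\}\text{ or }N(25)&\text{(not needed)}&1,3,4,35,45&1,2,25\\
\ty S&\{0,34\}&N(0),\{1,2\},\{3,4\}&N(0)&N(0)
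\end{array}
\]
\caption{The types of $(P,Q)$, normalized so that $P=\{0,12\}$.}\label{tab:types}
\end{table}

\begin{proof}
For two stars, $L(P,Q)$ is the complement of $P\cup Q$ and has at least six elements. Otherwise let $P=\{0,12\}$. Its stabilizer contains the translation by $12$, the transposition $(1\,2)$ and all permutations of $3,4,5$. The orbits on colors are $P$, $P^*$, $R=\{3,4,5,34,35,45\}$ and the hexagon $R'$ of $P$.

A star has type $\ty T'$ if its center is in $P$, type $\ty F$ if its center is in $R'$, and type $\ty X$ otherwise. For a pair $Q$, the orbits containing its two colors give the following types:
\[
\begin{array}{c|c|c|c|c|c|c|c|c}
P^*P^*&P^*R&P^*R'&RR&RR'&R'R'&PR&PR'&PP\\\hline
\ty O&\ty A&\ty T&\ty T,\ty M&\ty K&\ty F,\ty I&\ty S&\ty X&\ty X
\end{array}
\]
In the case $P^*R'$ the roles of $P$ and $Q$ are exchanged. In the cases $RR$ and $R'R'$ the two types correspond to distance 2 and 3 on a hexagon. The entries of Table~\ref{tab:types} are read off from Table~\ref{tab:adj}.
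\end{proof}

For disjoint pairs the type can be seen from the edges between them. Four edges give $\ty O$, three give $\ty A$, two adjacent edges give $\ty T$, two disjoint edges give $\ty M$, one edge gives $\ty K$, and no edge gives $\ty I$ or $\ty F$. We also use the following features of the table.
\begin{itemize}
\item The set $L$ is a star only in type $\ty S$, and it is a nonempty proper subset of a star only in types $\ty A,\ty T,\ty T'$. It is wide in types $\ty M$ and $\ty F$.
\item In types $\ty M,\ty K,\ty I$, the sets $L$ and $Z(L)$ have four elements each, and both span $2,1,0$ edges respectively.
\item Call two options \emph{consecutive} if one arises from the other by changing just one of $p,q$. The options, as listed, form a path in types $\ty T,\ty K$ and a cycle in types $\ty T',\ty I$. In these four types, consecutive options share exactly one color. In type $\ty K$ the middle option consists of the two isolated vertices of~$L$.
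\item In type $\ty T$ both options use the same color $p=12$, and the other color of $P$ lies in $Q^*$.
\item In type $\ty A$ the set $P\cup Q$ induces the path $12,1,0,3$. We call its inner vertices $0,1$ the \emph{central} colors. They form an edge of the hexagon of $L$, and this hexagon also contains $P^*\cup Q^*=\{1,2\}\cup\{0,13\}$.
\end{itemize}

\subsection*{Positions and links}

A \emph{position at $u$} is a coloring of $G-N_G[u]$ that extends to $G-u$. By minimality there is a position at every vertex. Fix one, and let $x$ be a neighbor of $u$. The \emph{children} of $x$ are its neighbors other than $u$. The children of a child $y$ are its neighbors other than $x$, and they are \emph{grandchildren} of $x$. By Lemma~\ref{girth} all children and grandchildren are colored, and distinct neighbors of $u$ have disjoint sets of children. However, a child of one neighbor may be a grandchild of another, because $G$ may have 5-cycles.

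For $y$ equal to $x$ or to a child of $x$, let $P_y$ be the list of colors adjacent to the colors of all children of $y$. If $x$ has two children $y,y'$, put $L_x=L(P_y,P_{y'})$ and let the \emph{outer type} $\out(x)$ be the type of $(P_y,P_{y'})$. The options and central colors \emph{of $x$} are those of $(P_y,P_{y'})$. If $x$ has a single child $y$, put $L_x=N(P_y)$ and $\out(x)=\ty X$; here $|L_x|\ge8$. Always $P_x\subseteq L_x$.

When $u$ has degree 3, its neighbors are called $v,a,b$ unless we say otherwise. We put $D_v=L(P_a,P_b)$ and let the \emph{inner type} $\inn(v)$ be the type of $(P_a,P_b)$; similarly for $a$ and $b$.

A \emph{link on} an edge $uv$ is a coloring of $G-u-v$ that extends to $G-uv$. It restricts to a position at $u$, which defines $P_v$ and $L_v$, and to a position at $v$, which defines $P_u$ and $L_u$. Its \emph{types} at $v$ and at $u$ are the corresponding outer types. In terms of the position at $u$, these are $\out(v)$ and $\inn(v)$, and $L_u=D_v$. The links on $uv$ that extend a given position at $u$ are obtained by giving $a,b$ equal or nonadjacent colors from $P_a,P_b$. Thus there is such a link unless $\inn(v)=\ty O$.

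\begin{observation}\label{basic}\leavevmode
\begin{enumerate}[(1)]
\item In a position there is no edge between $L_v$ and $D_v$. In a link on $uv$ there is no edge between $L_v$ and $L_u$.
\item The grandchildren of $x$ have colors in $Z(L_x)$. If $\out(x)=\ty A$, these colors lie on the hexagon of $P_x$, so they are neither equal nor adjacent to a color of $P_x$.
\item By recoloring the children of $x$ we may replace $P_x$ by any option of $x$. This preserves $L_x$, $\out(x)$ and the lists of the other neighbors of $u$. For another neighbor $x'$, it also preserves the lists of the children of $x'$, and hence $L_{x'}$ and $\out(x')$, unless a recolored vertex is a grandchild of~$x'$.
\end{enumerate}
\end{observation}

\begin{proof}
The vertices $u,v$ and their neighbors induce a tree, so an edge as in (1) would give a coloring of $G$. For (2), the color of a grandchild is adjacent to all of $P_y$, where $y$ is its parent. Every color of $L_x$ has a neighbor in $P_y$, and $PQ_4$ has no triangle. The statement about type $\ty A$ was noted above. Part (3) follows from the definitions.
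\end{proof}

We say that a position with $\inn(v)=\ty A$ is in \emph{normal form} if
\[
P_a=\{0,12\},\qquad P_b=\{1,3\},\qquad D_v=\{34,35\}.
\]
The children of $a$ then have colors $1,2$, and those of $b$ have colors $0,13$. The normal form is preserved by the transposition $(4\,5)$. It is also preserved, with $a$ and $b$ exchanged, by the automorphism $\sigma$ that applies $(2\,3)$ and then adds $1$:
\[
\sigma:\quad 0\leftrightarrow1,\quad 12\leftrightarrow3,\quad 2\leftrightarrow13,\quad 23\leftrightarrow45,\quad 34\leftrightarrow35 .
\]
Let $W=Z(D_v)\setminus\{0,1\}=\{34,35,13,45,23,2\}$. Up to these symmetries there are five pairs $P_v\subseteq W$:
\begin{equation}\label{five}
\begin{array}{c|ccccc}
P_v&\{34,35\}&\{34,23\}&\{34,13\}&\{13,23\}&\{2,13\}\\\hline
\inn(a)&\ty T&\ty T&\ty A&\ty A&\ty T\\
\inn(b)&\ty T&\ty K&\ty K&\ty I&\ty T
\end{array}
\end{equation}

The two counting arguments give the next two lemmas. The first is used only to prove the second.

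\begin{lemma}\label{first}
If $P_v$ is a star in a link on $uv$, then $L_u=P_v$.
\end{lemma}

\begin{lemma}\label{second}
The graph $G$ is cubic. In every position, $P_v,P_a,P_b$ are pairwise disjoint pairs, and each $x\in\{v,a,b\}$ satisfies $\inn(x)=\ty O$ or $\inn(x)=\out(x)$.
\end{lemma}

We postpone their proofs and first deduce the theorem.

\begin{proof}[Proof of Theorem~\ref{main}]
By Lemma~\ref{second} no inner type is $\ty T'$, $\ty S$ or $\ty X$. Nor is it $\ty F$, which cannot occur at both ends of a link because $|Z(L)|<|L|$. If $\inn(x)\in\{\ty M,\ty K,\ty I\}$, then $L_x=Z(D_x)$, as both sets have four elements. Moreover,
\begin{equation}\label{nocentral}
\text{if $\out(x)=\ty A$, then $D_x$ contains no central color of $x$.}
\end{equation}
Otherwise some link on $ux$ has this color in $P_u$, and its position at $x$ has two intersecting lists. We now exclude the remaining inner types one at a time.

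\medskip\noindent{\bf Case 1. Type $\ty I$.}
Let $P_a=\{0,12\}$ and $P_b=\{13,23\}$. The four options of $v$ are the edges of a 4-cycle on the set $L_v=\{1,2,3,45\}$, so two of them match $\{1,2\}$ to $\{3,45\}$. Using $(1\,2)$, we may assume that these are $\{1,3\}$ and $\{2,45\}$. In the two corresponding positions $\out(a)=\inn(a)=\ty A$, and $D_a$ is $\{14,15\}$ and $\{24,25\}$, respectively.

The children of $v$ have colors $0,13$ in the first position and $12,23$ in the second. If one of them were a grandchild of $a$, its two colors would be $13$ and $23$, by Observation~\ref{basic}(2). But the children of $a$ have colors $1,2$, and neither is adjacent to both $13$ and $23$. So $a$ has the same central colors in both positions. The wide set $\{14,15,24,25\}$ contains one of them, contrary to~\eqref{nocentral}.

\medskip\noindent{\bf Case 2. Type $\ty M$.}
Let $P_a=\{0,12\}$ and $P_b=\{3,45\}$. The options of $v$ partition $L_v=\{1,2,13,23\}$. The option $\{13,23\}$ would give $\inn(b)=\ty I$, so the options are $\{1,23\}$ and $\{2,13\}$. Both give $\out(a)=\inn(a)=\ty T$, with $D_a\subseteq N(1)$ in the first position and $D_a\subseteq N(2)$ in the second.

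In general,
\begin{equation}\label{samestar}
\text{if $\inn(x)=\ty T$, then $L_x$ lies in the star containing $D_x$.}
\end{equation}
Indeed, in the coordinates of Table~\ref{tab:types} no option of $x$ contains the color $0\in P$, so $L_x\subseteq N(12)$.

The children of $a$ have colors $1,2\notin Z(L_v)=\{4,5,34,35\}$, so they are not adjacent to children of $v$. Hence $L_a$ is the same in both positions. By~\eqref{samestar} this set of three colors lies in $N(1)\cap N(2)$, which is impossible.

\medskip\noindent{\bf Case 3. Type $\ty K$.}
Let $P_a=\{0,12\}$ and $P_b=\{3,14\}$, so that $L_v=\{1,2,23,35\}$. Take for $P_v$ the middle option $\{1,35\}$. The children $c,d$ of $v$ then have colors $14,12$, and $\inn(a)=\inn(b)=\ty A$.

Suppose $\{1,23\}$ is an option of $v$. It is reached by recoloring $d$ from $12$ to $15$, which changes $\inn(b)$ to $\ty T$. The children of $b$ have colors $23\not\sim12$ and $35\not\sim15$, so $d$ is adjacent to neither and $\out(b)$ remains $\ty A$. This is a contradiction. So the end options of $v$ are $\{1,2\}=P_a^*$ and $\{23,35\}=P_b^*$. Applying this conclusion at the other end of a link gives the following rule:
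\begin{equation}\label{rule}
\begin{minipage}{0.85\textwidth}
if $\inn(x)=\ty K$, and $E,E'$ are the end options of the lists of the other two neighbors, then the children of $x$ have lists $E^*$ and $E'^*$.
\end{minipage}
\end{equation}
In particular, $P_c=\{0,14\}$ and $P_d=\{3,12\}$. Let $\psi$ be our coloring restricted to $G-\{u,v,a,b,c,d\}$.

Recolor $c$ with $0$. Then $P_v=\{1,2\}$, and $\inn(a)$ changes from $\ty A$ to $\ty K$. So $\out(a)$ changes too, and $c$ is adjacent to a child $m$ of $a$. The color of $m$ lies in $P_a^*\cap P_c^*=\{1\}$. Let $y$ be the third neighbor of $m$, and let $a'$ be the other child of $a$. The end options of $(P_v,P_b)$ are $\{0,13\}$ and $\{23,25\}$, so \eqref{rule} gives $P_m=\{1,3\}$ and $P_{a'}=\{2,14\}$.

Now give $v,b$ the colors $1,3$ and pass to the position at $a$. There $P_u=\{0,13\}$, and $(P_u,P_{a'})$ has type $\ty K$ with end options $\{1,4\}$ and $\{24,25\}$. The children of $m$ are $c$ and $y$, and $c$ has the child $v$ of color~1. By \eqref{rule}, the two neighbors of $y$ other than $m$ have colors $24$ and $25$. None of $v,b,c,d$ has such a color, so these are their colors under $\psi$.

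The transposition $(2\,4)$ exchanges $P_a$ with $P_c$ and $P_b$ with $P_d$, and $m$ is the only common neighbor of $a$ and $c$. So the same argument, with $u$ and $v$ exchanged, shows that these two neighbors of $y$ have colors $24$ and $45$ under $\psi$. This is a contradiction.

\medskip\noindent{\bf Case 4. Only $\ty O,\ty A,\ty T$ occur.}
If $P_a=\{0,12\}$ and $P_b=\{3,4\}$, then $P_v\subseteq N(12)$ by~\eqref{samestar}. A pair in $N(12)$ that avoids $34$ has type $\ty F$, $\ty K$ or $\ty M$ with $P_b$, so $34\in P_v$. In general terms,
\begin{equation}\label{shared}
\begin{minipage}{0.85\textwidth}
if $\inn(x)=\ty T$, then every option of $x$ contains the color shared by the two options that make up $D_x$.
\end{minipage}
\end{equation}
A pair in $N(12)$ containing $34$ has type $\ty A$ with $P_a$ or with $P_b$. Also, three distinct pairs cannot have type $\ty O$ with one another. So every position has an inner type $\ty A$. Take a position in normal form. By \eqref{five}, $P_v$ is $\{34,35\}$ or $\{2,13\}$, and $\out(a)=\out(b)=\ty T$. Let $P_a'$ and $P_b'$ be the other options of $a$ and $b$.

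Suppose first that $P_v=\{34,35\}=D_v$. The options making up $D_a$ are $\{12,14\},\{12,15\}$, and those making up $D_b$ are $\{3,4\},\{3,5\}$. By \eqref{samestar} and \eqref{shared}, $P'_a=\{12,1i\}$ with $i\in\{3,4,5\}$, and $P'_b=\{3,j\}$ with $j\in\{2,4,5\}$. These options are reached by recoloring the children of colors $2$ and $13$. Since $2\not\sim13$, these two vertices are nonadjacent and we may recolor both. The colors $24\sim13,15,2,4$ and $25\sim13,14,2,5$ lie in $N(P_v)$, so Observation~\ref{basic}(1) forces $i=j\in\{4,5\}$. But then $(P'_a,P'_b)$ has type $\ty K$. Thus no position has $\inn(x)=\ty A$ and $P_x=D_x$.

Finally, let $P_v=\{2,13\}$. The options making up $D_a$ are $\{0,12\},\{0,23\}$, so $P_a'$ is $\{0,23\}$, $\{0,24\}$ or $\{0,25\}$. The last two give $\inn(b)=\ty A$ and $D_b=\{1,3\}=P_b$, which we have just excluded. Hence $P'_a=\{0,23\}$, and by $\sigma$ also $P'_b=\{1,45\}$. Replacing $P_a$ by $P'_a$ gives $D_v=\{14,15\}$; replacing instead $P_b$ by $P'_b$ gives $D_v=\{4,5\}$. The recolored vertex had color $1$ or $0$, so it is not adjacent to the children of $v$, whose colors are $24,25$. Thus in both positions $\out(v)=\ty A$, with the same central colors. The wide set $\{4,5,14,15\}$ contains one of them, contrary to \eqref{nocentral}.

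So $G$ has no position at all, and this contradiction proves the theorem.
\end{proof}

\subsection*{The first count}

In this subsection the two ends of a link are designated as its \emph{tail} and its \emph{head}. A link with tail $v$ and head $u$ is \emph{bad} if $P_v$ is a star and $L_u\ne P_v$. Lemma~\ref{first} says that there are no bad links.

In a bad link $L_u$ is a proper subset of $Z(P_v)=P_v$, so the type at $u$ is $\ty A$, $\ty T$ or $\ty T'$. Up to symmetry, the three lists of the position at the head are therefore
\[
(\alpha)\ \ N(3),\{0,12\},\{1,3\};\qquad
(\beta)\ \ N(12),\{0,12\},\{3,4\};\qquad
(\gamma)\ \ N(12),\{0,12\},N(0).
\]
Let $n_\alpha,n_\beta,n_\gamma$ be the numbers of such positions, summed over all vertices of $G$. In a position of kind $\gamma$ either star may belong to the tail. So the number of bad links is
\begin{equation}\label{count}
n_\alpha+2n_\beta+6n_\gamma .
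\end{equation}

A \emph{move} consists of a link with tail $v$ and head $u$, of type $\ty A$ at $u$, together with a central color of $u$ that lies in $P_v$. We require that either $P_v$ is a star (a \emph{star move}), or $P_v$ is a pair and $L_v$ is wide (a \emph{pair move}). Put the position at $u$ in normal form, with $0$ as the chosen color. Giving color $0$ to both $v$ and $a$ produces a link with tail $u$ and head $b$, in which $P_u=N(0)$. This link is the \emph{result} of the move.

\begin{claim}\label{inject}\leavevmode
\begin{enumerate}[(1)]
\item The result of a move is bad.
\item In the position at the head of a pair move, we cannot have both $\inn(a)=\ty A$ and $L_a$ wide.
\item Distinct moves have distinct results.
\end{enumerate}
\end{claim}

\begin{proof}
For a star move $P_v=N(3)$, so $D_b=\{1,2,3,4,5,45\}$ and $L_b\subseteq Z(D_b)=\{1,2,3\}$. Thus the result is bad.

Consider a pair move. As $L_v$ is wide, $Z(L_v)$ misses the hexagon $0,1,13,45,23,2$. By Observation~\ref{basic}(2), no child of $a$ or $b$ is adjacent to a child of $v$. Also, $L_v$ contains $13$ or $23$. Suppose $L_b=N(0)$. Then $\out(b)=\ty S$, so both children of $b$ can be given color $0$. Independently, we recolor the children of $v$ so that $v$ can take color $13$ or $23$. The colors $4,12,45$ on $b,a,u$ now complete a coloring of $G$. This proves (1).

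If $\inn(a)=\ty A$, then $0\in P_b^*$ lies on the hexagon of $D_a$. If moreover $L_a$ is wide, then $0$ has a neighbor in $L_a$. It also has a neighbor in $L_v$ and one in $P_b$. Since the children of $a$ and of $v$ can be recolored independently, $G$ has a coloring in which $u$ has color $0$. This proves (2).

The result of a move determines the position at $u$, the vertex $b$ and the chosen color. Type $\ty A$ allows only one choice of colors for $a$ and $b$, so the move is determined once its tail is known. If both neighbors of $u$ other than $b$ were possible tails, both would have inner type $\ty A$, and all three lists would be pairs. Both moves would then be pair moves, contrary to (2).
\end{proof}

\begin{proof}[Proof of Lemma~\ref{first}]
We count moves. Each position of kind $\alpha$ is the position at the head of exactly one star move.

Take a position of kind $\beta$ at a vertex $v$, with neighbors $c,u,d$ and lists $P_c=N(12)$, $P_u=\{0,12\}$, $P_d=\{3,4\}$. The set $D_u=\{0,13,14,23,24\}$ is wide. Also $L_u\subseteq Z(D_u)=\{0,12,34\}$, which forces $\out(u)=\ty A$. Some central color $\mu$ of $u$ lies in $\{13,14,23,24\}$, and by symmetry we may take $\mu=13$. Giving $c,d$ the colors $1,3$ or the colors $45,3$ yields two pair moves with tail $v$ and head $u$. Their lists $P_v$ are $\{0,13\}$ and $\{13,23\}$. The second color of $P_v$ thus lies in $P_u$ or is opposite to $\mu$ on the hexagon. In normal form this means that
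\begin{equation}\label{typeS}
P_v\in\bigl\{\{0,34\},\{0,35\},\{0,45\}\bigr\},\quad\text{so $(P_v,P_a)$ has type $\ty S$.}
\end{equation}

For a position of kind $\gamma$ use the same notation, with $P_d=N(0)$. Now $D_u=Z(P_u)$ is wide, and $L_u\subseteq Z(D_u)=P_u$, so again $\out(u)=\ty A$. Each of the two central colors has two neighbors in $P_c$ and two in $P_d$, and exactly one neighbor is common to both lists. So each central color gives three pair moves with tail $v$, six in total.

We have found as many moves as there are bad links by \eqref{count}. Claim~\ref{inject} now shows that \emph{there are no other moves, and every bad link is the result of a move}. We use this three times.

\medskip\noindent{\bf Step 1. $n_\gamma=0$.}
In a position of kind $\gamma$ as above, give color $1$ to both $c$ and $d$. This is a bad link with tail $v$, and both children of its tail have stars as lists. In the result of a move, one child of the tail has a pair as its list. So this link is not a result, a contradiction.

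\medskip\noindent{\bf Step 2. $n_\beta=0$.}
Take a position of kind $\beta$ at $v$, with $c,u,d,\mu$ as above. Some bad link with tail $c$ and head $v$ extends it, and this link is a result. So $c$ has two children, both colored $12$. By Step~1 and \eqref{typeS}, either one of their lists is a star or $\out(c)=\ty S$.

We claim that there are a color $p\in N(12)\cap N(\mu)$, a child $c'$ of $c$, and a color $q\in P_{c'}\setminus\{12\}$ with $q\sim p$. If a child has list $N(z)$, take any such $p$; then $z$ and $p$ have the common neighbor $12$, and hence another one. If $\out(c)=\ty S$, the two options of $c$ that are pairs cover four of the five colors of $N(12)$. One of these four lies in the two-element set $N(12)\cap N(\mu)$, and the claim follows.

Consider the pair move in which $c$ has color $p$, and let $\lambda$ be its result. As usual, $a$ and $b$ are the children of $u$, with $b$ the head of $\lambda$. By Observation~\ref{basic}(2), the children of $a$ and $b$ have colors that are neither equal nor adjacent to $12$. So $c'$ is neither a child nor a grandchild of $a$ or $b$. By the girth, $c'$ is not $a$ or $b$ and is not adjacent to $d$. We may therefore recolor $c'$ with $q$ in $\lambda$. In the position at $u$, this preserves $P_v,P_a,P_b,L_a,L_b$. Hence the new link $\lambda'$ is bad.

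Now $\lambda'$ is the result of a move, and this is a pair move because $P_v$ and $P_a$ are pairs. By Claim~\ref{inject}(2), applied to the original move, its tail is not $a$. So its tail is $v$. But after the recoloring all of $P_c,P_d,P_u$ are pairs, whereas the position at the tail of every pair move has kind $\beta$. This is a contradiction.

\medskip\noindent{\bf Step 3. $n_\alpha=0$.}
By now every move is a star move. So every bad link has type $\ty A$ at its head, and some child of its tail has a star as its list. Take a bad link with tail $v$ and head $u$, in normal form with $P_v=N(3)$. Let $c$ be a child of $v$ whose list is a star; its color is $3$. Let $\lambda$ be the result of the star move on this link. As $\lambda$ is bad, $\out(b)=\ty A$. Since $3\in P_b$, the vertex $c$ is not a grandchild of $b$.

The star $P_c$ contains the neighbor $3$ of $0$, and hence contains a second neighbor of $0$. Use it to recolor $c$ in $\lambda$. This preserves $L_b$, so the new link is bad. But both children $v,a$ of its tail now have pairs as lists, a contradiction.

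\medskip
By \eqref{count}, there are no bad links.
\end{proof}

\subsection*{The second count}

We start with some direct consequences of Lemma~\ref{first}.

\begin{observation}\label{conseq}\leavevmode
\begin{enumerate}[(1)]
\item The graph $G$ is cubic.
\item If $z\in P_a\cap P_b$ in a position, then $\inn(v)=\out(v)=\ty S$, and $z$ lies in the lists of both children of $v$.
\item If $P_v=N(z)$ in a position, then $\inn(v)=\ty S$ and $z\in P_a\cap P_b$.
\item If a link on $uv$ has type $\ty A$ at $u$, then $L_v$ is not wide.
\end{enumerate}
\end{observation}

\begin{proof}
(1) If $v$ has degree 2 and $u$ is a neighbor, a coloring of $G-v$ gives a link on $uv$ in which $P_v$ is a star and $|L_v|\ge8$. By Lemma~\ref{first}, $L_v\subseteq Z(L_u)=P_v$, which is impossible.

(2) Giving color $z$ to $a$ and $b$ yields a link with $P_u=N(z)$. Hence $L_v=N(z)$, and $N(z)\subseteq D_v\subseteq Z(L_v)=N(z)$.

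(3) If $\inn(v)\ne\ty O$, there is a link on $uv$, and so $D_v=N(z)$. If $\inn(v)=\ty O$, then $N(P_a)\cup N(P_b)$ contains every color, including $z$. So the star $P_v$ meets $P_a$ or $P_b$. This contradicts (2), because type $\ty S$ consists of two pairs.

(4) A wide $L_v$ contains a central color of $u$, and this color lies in an option of $v$. So there is a move, and its result is a bad link.
\end{proof}

\begin{lemma}\label{structure}\leavevmode
\begin{enumerate}[(1)]
\item If $P_v$ is a star in a position, then $\out(a)=\out(b)=\ty A$.
\item If $\out(v)\ne\ty A$ in a position, then $L_v$ is disjoint from $P_a\cup P_b$.
\item If the two types of a link differ, then one is $\ty A$ and the other is $\ty T$, $\ty T'$, $\ty K$ or $\ty I$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By Observation~\ref{conseq}(3) we may take $P_v=N(0)$, $P_a=\{0,12\}$ and $P_b=\{0,34\}$. For the same reason, every option of $a$ is one of $\{0,12\},\{0,15\},\{0,25\}$. So $\out(a)$ is $\ty A$ or $\ty T$. Suppose it is $\ty T$; using $(1\,2)$, let the options be $\{0,12\}$ and $\{0,15\}$. The children $a_1,a_2$ of $a$ then have lists $\{1,25\}$ and $\{2,5\}$.

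Give $b$ color $34$, give $v$ a color $t\in\{1,2,5\}$, and pass to the position at $a$. For $t=1,2,5$ the list $P_u$ is $\{12,15\}$, $\{12,25\}$, $\{15,25\}$, respectively. The children of $a_2$ have colors $0$ and $25$; let $y$ be the one of color $0$. For $t\in\{2,5\}$ we have $25\in P_u\cap P_{a_1}$, so $P_y=\{0,25\}$ by Observation~\ref{conseq}(2). Thus the children of $y$ have colors $2,5$ for both of these values of $t$, and so $v$ is not one of them. We may therefore take $t=1$ and recolor $y$ with $25$. Then $P_{a_2}=N(25)$ but $25\notin P_u$, contrary to Observation~\ref{conseq}(3). So $\out(a)=\ty A$, and likewise $\out(b)=\ty A$.

(2) Suppose $z\in L_v\cap P_a$. Passing to another option of $v$, we may assume that $z\in P_v$. By Observation~\ref{conseq}(2), we can give color $z$ to both children of $b$. In the new position $P_b$ is a star, so $\out(v)=\ty A$ by (1), and no grandchild of $v$ has the color $z\in P_v$. Hence no grandchild of $v$ was recolored, and $\out(v)=\ty A$ held before the recoloring too.

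(3) By Observation~\ref{conseq}(2) and (3), type $\ty X$ does not occur in a link, and $\ty S$ occurs only opposite $\ty S$. Type $\ty F$ could occur only opposite $\ty A$, by Table~\ref{tab:types}. Observation~\ref{conseq}(4) excludes this, and it also excludes $\ty M$ opposite $\ty A$. By (1), $\ty T'$ occurs only opposite $\ty A$.

It remains to consider a link with both types in $\{\ty T,\ty M,\ty K,\ty I\}$. If the type at $u$ is $\ty T$, in the coordinates of Table~\ref{tab:types}, then (2) gives $L_v\subseteq N(12)$, so the type at $v$ is $\ty T$ as well. If neither type is $\ty T$, then $L_v=Z(L_u)$ spans as many edges as $L_u$, so the types agree.
\end{proof}

Call a link \emph{uneven} if its two types differ. We regard it as an arc that \emph{enters} its position at the end of type $\ty A$ and \emph{leaves} its position at the other end.

\begin{lemma}\label{expand}
If some uneven link enters a position, then more uneven links leave this position than enter it.
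\end{lemma}

\begin{proof}
Put the position in normal form, with $\inn(v)=\ty A$ and $\out(v)\in\{\ty T,\ty T',\ty K,\ty I\}$. By Lemma~\ref{structure}(2) we have $L_v\subseteq W$, so we may assume that $P_v$ appears in \eqref{five}. We show that $\out(b)=\ty A$, where in the first and last columns of \eqref{five} we may have to apply $\sigma$ first. This suffices. In those two columns at most one uneven link enters, while the two links on $ub$ leave. In the other columns at most two enter, while at least three leave.

Suppose then that $\out(b)\ne\ty A$. By Lemma~\ref{structure}(3), $\out(b)=\inn(b)$. If this type is $\ty K$ or $\ty I$, then $L_b=Z(D_b)$ and $Z(L_b)=D_b$. Let $P'_v\subseteq W$ be an option consecutive to $P_v$. It shares one color with $P_v$ and is reached by recoloring a single child $c$ of $v$. It lies in $N(p)$, where $p$ is the color of the other child $d$. Recall that the children of $b$ have colors $0$ and $13$.

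\medskip\noindent{\bf Case 1. $P_v=\{34,35\}$.}
The children of $v$ have colors $3,12$, and by $\sigma$ we may assume that $c$ has color $12$. As $12\not\sim0,13$, the recoloring preserves $\out(b)=\ty T$. Now $P'_v\subseteq N(3)\cap W$ consists of one of $34,35$ and one of $13,23$. So $\inn(b)$ becomes $\ty K$, contrary to Lemma~\ref{structure}(3).

\medskip\noindent{\bf Case 2. $P_v=\{34,23\}$.}
The children of $v$ have colors $3,15$. Since $N(15)\cap W=P_v$, the vertex $c$ has color $15$. As $15\not\sim0,13$, the recoloring preserves $Z(L_b)=\{2,3,4,45\}$. But $P'_v$ contains $35$ or $13$, so the new $D_b$ contains $5$ or $1$. This contradicts Observation~\ref{basic}(1).

\medskip\noindent{\bf Case 3. $P_v=\{34,13\}$.}
The children of $v$ have colors $3,25$. We have $Z(L_b)=\{1,3,4,45\}$ and $L_b=\{1,2,3,25\}$. Suppose first that $c$ is not a grandchild of $b$, so that $L_b$ is preserved. If the new color of $P'_v$ is $35$, $45$ or $23$, then the new $D_b$ contains $5$ or $2$, contrary to Observation~\ref{basic}(1). If it is $2$, then $P'_v$ meets $L_b$, contrary to Lemma~\ref{structure}(2).

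So $c$ is a grandchild of $b$. Its color lies in $Z(L_b)$ and is therefore $3$. Then $P'_v\subseteq N(25)\cap W$ is $\{2,34\}$ or $\{2,13\}$, and the new color of $c$ is $12$ or $24$, respectively. This color must be adjacent to $0$ or $13$. Hence it is $24$, and $c$ is adjacent to the child $y$ of $b$ that has color $13$.

This shows that $\{2,13\}$ is the only option consecutive to $P_v$, which excludes $\out(v)\in\{\ty T',\ty I\}$. In type $\ty K$ it would be the middle option, and then $34$ would have a neighbor in $L_v\subseteq W$, which is false. So $\out(v)=\ty T$, with $P_c=\{3,24\}$. The second color of $P_d$ lies in $P_c^*=\{13,35\}$ and is not adjacent to $25$, so $P_d=\{25,35\}$.

Give $a,b$ the colors $12,3$ and pass to the position at $v$. There $35\in P_u\cap P_d$, and $y$ is a child of $c$. By Observation~\ref{conseq}(2), $P_y=\{13,35\}$, so the neighbors of $y$ other than $c$ have colors $3$ and $24$. The one of color $24$ is neither $a$ nor $b$. In the original position it is a grandchild of $b$ with a color outside $Z(L_b)$, contrary to Observation~\ref{basic}(2).

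\medskip\noindent{\bf Case 4. $P_v=\{13,23\}$.}
The children of $v$ have colors $3,45$. Since $N(45)\cap W=P_v$, the vertex $c$ has color $45$. Up to $(4\,5)$, the new position falls under Case~2 or Case~3, so there $\out(b)=\ty A$. In type $\ty I$ we have $P^*\cup Q^*=L$. So in the original position the grandchildren of $b$ carry all the colors of $L_b=\{1,2,3,45\}$. The grandchild of color $1\in P_b$ keeps its color in the new position, contrary to Observation~\ref{basic}(2).

\medskip\noindent{\bf Case 5. $P_v=\{2,13\}$.}
The children of $v$ have colors $24,25$, so $P'_v$ consists of one of $2,13$ and one of $34,35$. By $\sigma$ and $(4\,5)$ we may assume that $P'_v=\{34,13\}$, and then the new color of $c$ is $3$. By Case~3, $\out(b)=\ty A$ in the new position. As $3\in P_b$, the vertex $c$ is not a grandchild of $b$. So $\out(b)=\ty A$ in the original position as well.
\end{proof}

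\begin{proof}[Proof of Lemma~\ref{second}]
The graph is cubic by Observation~\ref{conseq}(1). There are finitely many positions, and each uneven link enters one position and leaves one. By Lemma~\ref{expand} there are thus no uneven links, which is the assertion about types.

If $P_v$ were a star, we would have $\inn(a)=\ty T'$ by Observation~\ref{conseq}(3) and $\out(a)=\ty A$ by Lemma~\ref{structure}(1), giving an uneven link. So the three lists of a position are pairs. If two of them met, Observation~\ref{conseq}(2) would let us turn the third into a star.
\end{proof}

\begin{remark}
Both counts range over all partial colorings of $G$, and they do not bound the number of recolorings needed in any useful way. We do not know whether the linear running time of Theorem~\ref{old} can be achieved for all triangle-free subcubic graphs.
\end{remark}

\section{Cut Complements}\label{sec:cuts}

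The passage from homomorphisms to cut complements is standard (see \cite[Section~3]{DS}). We include the direction that we need.

\begin{proof}[Proof of Corollary~\ref{cuts}]
Let $G$ be triangle-free and subcubic, and let $f$ be a homomorphism from $G$ to $PQ_4$. Let $E_i$ be the set of edges whose image has label $i$. The sets $E_1,\dots,E_5$ partition $E(G)$.

Fix $i$. Each color is represented by exactly one subset of $\{1,\dots,5\}\setminus\{i\}$. Let $U_i$ be the set of vertices $x$ for which the representative of $f(x)$ has odd size. Along an edge of label $j\ne i$ the parity of this size changes. Along an edge of label $i$ the representative is replaced by its complement in a four-element set, so the parity is kept. Hence $E(G)\setminus E_i$ is the cut defined by $U_i$.

For any nonnegative weights, one of the five sets $E_i$ has at most a fifth of the total weight, and its complement is the required cut.
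\end{proof}

The 5-cycle shows that neither the number five nor the constant $\frac45$ can be increased. By \cite[Proposition~1.1]{DS}, Theorem~\ref{main} also gives every triangle-free subcubic graph $G$ a \emph{cut-continuous} map to $C_5$, that is, a map $E(G)\to E(C_5)$ under which cuts pull back to cuts. It does not decide Ne\v set\v ril's question about homomorphisms to~$C_5$.

\begin{thebibliography}{9}

\bibitem{BL}
J.~A. Bondy and S.~C. Locke, \emph{Largest bipartite subgraphs in triangle-free graphs with maximum degree three}, J. Graph Theory \textbf{10} (1986), 477--504.

\bibitem{DS}
M.~DeVos and R.~\v S\'amal, \emph{High-girth cubic graphs are homomorphic to the Clebsch graph}, J. Graph Theory \textbf{66} (2011), 241--259; arXiv:math/0602580.

\bibitem{GY}
G.~Gutin and A.~Yeo, \emph{Lower bounds for maximum weighted cut}, SIAM J. Discrete Math. \textbf{37} (2023); arXiv:2104.05536.

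\bibitem{HH}
R.~H\"aggkvist and P.~Hell, \emph{Universality of $A$-mote graphs}, European J. Combin. \textbf{14} (1993), 23--27.

\bibitem{Hau}
W.~Hausmann, \emph{Weighted max cut in subcubic graphs}, arXiv:2611.05178, 2026.

\bibitem{HS}
G.~Hopkins and W.~Staton, \emph{Extremal bipartite subgraphs of cubic triangle-free graphs}, J. Graph Theory \textbf{6} (1982), 115--121.

\bibitem{Nes}
J.~Ne\v set\v ril, \emph{Aspects of structural combinatorics (graph homomorphisms and their use)}, Taiwanese J. Math. \textbf{3} (1999), 381--423.

\bibitem{Sthesis}
R.~\v S\'amal, \emph{On XY mappings}, Ph.D. thesis, Charles University, 2006.

\end{thebibliography}
\end{document}
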